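\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm_nonumber}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HF}{\mathbf{H}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Fat points below the Segre bound]{Fat points in linearly general position\\ below the Segre bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catalisano and Gimigliano conjectured that, among fat point schemes of $\PP^n$ with given multiplicities $m_1\ge\cdots\ge m_s$ and with support in linearly general position, those on a rational normal curve have the smallest Hilbert function. We prove this, in every dimension and every degree, when at most $n+3$ of the multiplicities exceed two. For arbitrary multiplicities, we prove it in each degree $d\ge m_1+m_{n+4}-1$ such that $\sum_{m_i\ge3}(m_i-1)<n(d-1)$. We also obtain a sharp bound for $h^1$ in a range of degrees below the Segre bound, and a version of Castelnuovo's lemma for fat points.
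\end{abstract}

\maketitle

\section{Introduction}

Let $P_1,\ldots,P_s$ be points of $\PP^n$ with ideals $\pp_1,\ldots,\pp_s$ in $R=\CC[x_0,\ldots,x_n]$. Given integers $m_1\ge\cdots\ge m_s\ge1$, the \emph{fat point scheme} $Z=m_1P_1+\cdots+m_sP_s$ is defined by $I_Z=\bigcap_i\pp_i^{m_i}$. Its Hilbert function is $\HF_Z(d)=\dim (R/I_Z)_d$. When all the $m_i$ are equal, $I_Z$ is a symbolic power of the ideal of the points. The points are in \emph{linearly general position} if any $n+1$ or fewer of them are linearly independent.

For simple points in linearly general position, Castelnuovo's inequality says that $\HF_Z(d)\ge\min\{s,nd+1\}$, with equality for points on a rational normal curve. In 1994, Catalisano and Gimigliano proposed the following extension.

\begin{conj}[\cite{CG}]\label{conj}
Let $Z\subseteq\PP^n$ be a fat point scheme with support in linearly general position. Let $W$ be a fat point scheme with the same multiplicities and with support on a rational normal curve. Then $\HF_Z(d)\ge\HF_W(d)$ for all $d$.
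\end{conj}

For general points this follows from semicontinuity. The difficulty is that the conjecture concerns \emph{every} set in linearly general position, so one cannot specialize the points. Up to $n+3$ such points always lie on a rational normal curve. The conjecture is therefore about the conditions imposed by $P_{n+4},\ldots,P_s$.

The right hand side has been studied in \cite{CG,CEG}, and Laface, Postinghel, and Santana S\'anchez \cite{LPS} gave a closed formula for it. Less is known about the left hand side. Extending work of Segre and of Catalisano \cite{C} in the plane, Catalisano, Trung, and Valla \cite[Theorem 6]{CTV} proved the \emph{Segre bound}: $Z$ imposes independent conditions in degree $d$ if
\[
d\ge m_1+m_2-1\quad\text{and}\quad \sum_i m_i\le nd+1.
\]
Below this bound, the closest work that we know is Chandler's. She treated double points in linearly general position in \cite{Ch1}. In \cite[Theorem 1]{Ch2} she proved the conjectured inequality for double points in uniform position in degrees at least three, and analyzed the case of equality. Her papers \cite{Ch3,Ch4} contain estimates for higher multiplicities. For results on general points with $\sum m_i$ close to $nd$, see \cite{BDP}.

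Our main result is the following. It has no restriction on $n$ or $s$.

\begin{thm_nonumber}[Theorems \ref{main} and \ref{alldegrees}]
Let $s\ge n+4$.
\begin{enumerate}
\item[$(i)$] The inequality of Conjecture \ref{conj} holds in every degree $d$ such that
\[
d\ge m_1+m_{n+4}-1\quad\text{and}\quad\sum_{m_i\ge3}(m_i-1)<n(d-1).
\]
\item[$(ii)$] If $m_{n+4}\le2$, then Conjecture \ref{conj} holds in all degrees, whatever the values of $m_1,\ldots,m_{n+3}$.
\end{enumerate}
\end{thm_nonumber}

This falls short of the full conjecture. For instance, we do not settle it for $3n-3$ triple points in degree five when $n\ge3$.

The paper is arranged as follows. Section 2 collects the facts that we need about rational normal curves and about relations among the conditions imposed by $Z$.

Section 3 contains the main argument. We multiply a relation in degree $d$ by $d-1$ linear forms to obtain a linear relation among the points themselves, and we determine what can be lost in the process. Covering points by hyperplanes is Castelnuovo's idea, and it underlies the proofs of the Segre bound in \cite{CTV,NT}. Our covers pass through $P_i$ only $m_i-1$ times. The additional observation is that, as long as one hyperplane has room to spare, all such covers annihilate the same relations.

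In Section 4 we prove the theorem above. We also show that
\[
h^1(\mathcal I_Z(d))\le\max\Big\{0,\sum_i m_i-nd-1\Big\}
\]
whenever $d\ge m_1+m_2-1$ and $\sum_i(m_i-1)<n(d-1)$. This bound is sharp, and it contains the Segre bound for $s\ge n+2$. In Section 5 we show that, under slightly stronger hypotheses, equality forces the points onto a rational normal curve.

\section{Background results}

From now on, $P_1,\ldots,P_s$ are in linearly general position, and $Z$ and $W$ are as in Conjecture \ref{conj}. We write $Z_t$ and $W_t$ for the subschemes formed by the first $t$ fat points, and $a_+=\max\{a,0\}$. We assume $n\ge2$, since the conjecture is trivial on $\PP^1$.

We use three results from the literature.

\begin{thm}[{\cite[Chapter 4, Section 3]{GH}}]\label{classical}
\leavevmode
\begin{enumerate}
\item[$(i)$] Any $n+3$ points of $\PP^n$ in linearly general position lie on a unique rational normal curve.
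\item[$(ii)$] \textup{(Castelnuovo's lemma)} If at least $2n+3$ points of $\PP^n$ in linearly general position impose at most $2n+1$ conditions on quadrics, then they lie on a rational normal curve.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 2.1]{LPS}}]\label{independent}
The Hilbert function of a fat point scheme supported on a rational normal curve of $\PP^n$ depends only on $n$ and the multiplicities.
\end{thm}

\begin{thm}[Ryser \cite{Ry}]\label{ryser}
Two matrices of zeros and ones with the same row sums and the same column sums are connected by a sequence of interchanges. Each interchange replaces a submatrix
$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ by
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, or conversely.
\end{thm}

The first two theorems give Conjecture \ref{conj} for $s\le n+3$. For larger $s$, they allow us to assume that $W_{n+3}=Z_{n+3}$.

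\begin{defn}
Let $m=(m_1,\ldots,m_s)$ be any vector of nonnegative integers. A \emph{relation of type $m$ and degree $d$} is a tuple $\sigma=(\sigma_1,\ldots,\sigma_s)$ of linear functionals on $R_d$ such that $\sigma_i$ vanishes on $(\pp_i^{m_i})_d$ for each $i$, and $\sum_i\sigma_i=0$. We write $K_d(Z)$ for the space of relations of degree $d$ whose type is the multiplicity vector of $Z$.
\end{defn}

The space $K_d(Z)$ is dual to the cokernel of $R_d\to\bigoplus_i(R/\pp_i^{m_i})_d$. Hence
\begin{equation}\label{hilbert}
\HF_Z(d)=\sum_i\dim(R/\pp_i^{m_i})_d-\dim K_d(Z),
\end{equation}
and the conjecture asserts that $\dim K_d(Z)\le\dim K_d(W)$. If $d\ge m_1-1$, then
\[
\dim K_d(Z)=\deg Z-\HF_Z(d)=h^1(\mathcal I_Z(d)).
\]

For a form $F$ of degree $q\le d$, define $F\sigma$ by $(F\sigma)_i(G)=\sigma_i(FG)$. This is a relation of degree $d-q$. If $F\in\pp_i^a$, then $(F\sigma)_i$ vanishes on the forms in $\pp_i^{(m_i-a)_+}$. We fix coordinate vectors for the points and write $\ev_i$ for evaluation at $P_i$. A functional on $R_d$ that vanishes on $(\pp_i)_d$ is a multiple of $\ev_i$.

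The next two lemmas contain everything else that we need to know about $W$.

\begin{lem}\label{curverelations}
Suppose that $d\ge m_1$ and $\sum_{i\le t}m_i\le nd+1$. Then
\[
\dim K_d(W)\ge\dim K_d(W_t)+\Big(\sum_im_i-nd-1\Big)_+.
\]
\end{lem}

\begin{proof}
Let $C$ be the curve and let $Y$ be the union of the last $s-t$ fat points of $W$. By \eqref{hilbert}, the difference $\dim K_d(W)-\dim K_d(W_t)$ is the dimension of the cokernel of
\[
(I_{W_t})_d\longrightarrow H^0(\mathcal O_Y(d)).
\]
Compose this map with the surjection onto $H^0(\mathcal O_{Y\cap C}(d))$, a space of dimension $\sum_{i>t}m_i$. The composition factors through the sections of a line bundle of degree $nd-\sum_{i\le t}m_i\ge-1$ on $C\cong\PP^1$. Its rank is therefore at most $nd+1-\sum_{i\le t}m_i$, and the inequality follows.
\end{proof}

\begin{lem}\label{singular}
Suppose that $\sum_im_i>nd$ and $\sum_i(m_i-1)\ge n(d-1)-1$. Then every form in $(I_W)_d$ is singular along the rational normal curve $C$ that supports $W$.
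\end{lem}

\begin{proof}
Choose coordinates so that $C$ is parametrized by $\nu(z)=(1,z,\ldots,z^n)$ and the points of $W$ have finite parameters $z_i$. Let $G\in(I_W)_d$. The first hypothesis gives $G(\nu(z))=0$. The polynomial $(\partial G/\partial x_j)(\nu(z))$ has degree at most $n(d-1)$ and is divisible by $\prod_i(z-z_i)^{m_i-1}$. By the second hypothesis, the quotient $l_j(z)$ has degree at most one. Euler's formula and the chain rule give
\[
\sum_j l_j(z)z^j=0\quad\text{and}\quad\sum_j j\,l_j(z)z^{j-1}=0.
\]
So $(u-z)^2$ divides $\sum_jl_j(z)u^j$. The latter has degree at most one in $z$, so all the $l_j$ are zero.
\end{proof}

\section{Relations and products of linear forms}

In this section, $m=(m_1,\ldots,m_s)$ is a vector of nonnegative integers, in any order, and $\mu_i=(m_i-1)_+$. We assume throughout that
\begin{equation}\label{room}
m_i\le d\ \text{ for all } i,\qquad\text{and}\qquad\sum_i\mu_i<n(d-1).
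\end{equation}
These conditions are preserved when $m$ is decreased.

\begin{defn}
Let $\rho=(\rho_1,\ldots,\rho_s)$ be a vector of nonnegative integers. A \emph{cover of $\rho$ of length $q$} is a sequence $(T_1,\ldots,T_q)$ of subsets of $\{1,\ldots,s\}$, each with at most $n$ elements, such that $i$ lies in exactly $\rho_i$ of them. A product $L_1\cdots L_q$ of nonzero linear forms is \emph{adapted} to the cover if $L_a(P_i)=0$ whenever $i\in T_a$. An \emph{$m$-product} is a product adapted to some cover of $\mu$ of length $d-1$.
\end{defn}

The form $L_a$ is allowed to vanish at further points. Thus an $m$-product is also an $m'$-product for every $m'\le m$. We often identify a set of indices with the corresponding set of points.

\begin{lem}\label{covers}
If $\rho_i\le q$ for all $i$ and $\sum_i\rho_i\le nq$, then $\rho$ has a cover of length $q$.
\end{lem}

\begin{proof}
List $\rho_1$ copies of $1$, then $\rho_2$ copies of $2$, and so on. Deal the entries of this list cyclically to $T_1,\ldots,T_q$.
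\end{proof}

Let $\sigma$ be a relation of type $m$ and degree $d$, and let $F$ be an $m$-product. Then $(F\sigma)_i=c_i\ev_i$ on $R_1$ for some scalars $c_i$, so $F\sigma$ is a linear relation $\sum c_iP_i=0$. We want to know when all the $c_i$ are zero.

\subsection{Changing the product}
We begin by moving a single hyperplane.

\begin{lem}\label{exchange}
Let $\sigma$ be a relation of type $m$ and degree $d$. Let $F$ and $F'$ be adapted to the same cover $(T_1,\ldots,T_{d-1})$ of $\mu$. If $F\sigma=0$, then $F'\sigma=0$.
\end{lem}

\begin{proof}
We may assume that $F'$ is obtained from $F=L_1\cdots L_{d-1}$ by replacing one factor $L_a$ by $L_a'$. Consider the relation $\tau=(F/L_a)\sigma$ of degree two. For $i\in T_a$, the functional $\tau_i$ vanishes on $(\pp_i^2)_2$. For $i\notin T_a$, we have $\tau_i=\gamma_i\ev_i$ for some scalar $\gamma_i$.

Let $U=\{i\notin T_a\mid\gamma_i\ne0\}$. Since $L_a\tau=0$, the form $L_a$ vanishes on $U$. It also vanishes on $T_a$, so $|T_a\cup U|\le n$ and these points are linearly independent. Suppose that $j\in U$. Choose a linear form $L$ that vanishes on $(T_a\cup U)\setminus\{j\}$ but not at $P_j$. Then
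\[
0=\sum_i\tau_i(L^2)=\gamma_jL(P_j)^2\ne0,
\]
a contradiction. Hence $U$ is empty. It follows that $F'\sigma=L_a'\tau$ is a linear relation among the independent points of $T_a$, so it is zero.
\end{proof}

The strict inequality in \eqref{room} allows us to change the cover as well.

\begin{lem}\label{sliding}
Let $\sigma$ be a relation of type $m$ and degree $d$. If $F\sigma=0$ for one $m$-product $F$, then $F\sigma=0$ for every $m$-product $F$.
\end{lem}

\begin{proof}
Call a cover $(T_1,\ldots,T_{d-1})$ of $\mu$ \emph{null} if the products adapted to it annihilate $\sigma$. By Lemma \ref{exchange}, this can be tested on any one adapted product. It is unaffected by reordering the sets.

Suppose that $|T_a|<n$ and $i\in T_b\setminus T_a$. Moving $i$ from $T_b$ to $T_a$ gives another cover. Some product is adapted to both covers: take $L_a$ through $T_a\cup\{i\}$, and $L_c$ through $T_c$ for $c\ne a$. So one of the two covers is null if and only if the other is. It remains to connect any two covers by such moves and reorderings.

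\medskip\noindent
\emph{Claim.} If $j\in T_b\setminus T_c$ and $i\in T_c\setminus T_b$, then the exchange of $i$ and $j$ between $T_b$ and $T_c$ is a composition of moves.

\medskip\noindent
\emph{Proof of Claim.} If $|T_b|<n$, move $i$ to $T_b$ and then $j$ to $T_c$. The case $|T_c|<n$ is symmetric. Otherwise, \eqref{room} gives a third set $T_a$ with $|T_a|<n$. Choose $k\in T_b\setminus T_a$. Move $k$ from $T_b$ to $T_a$, and then $i$ from $T_c$ to $T_b$. If $k=j$, finish by moving $j$ from $T_a$ to $T_c$. If $k\ne j$, move $j$ from $T_b$ to $T_c$, and then $k$ from $T_a$ back to $T_b$. \hfill$\Box$

\medskip
Whenever $|T_b|\ge|T_a|+2$, we can move an element from $T_b$ to $T_a$. So every cover is connected to one whose sets differ in size by at most one. After reordering, any two covers of this kind have incidence matrices with the same row and column sums. Theorem \ref{ryser} and the claim now connect them.
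\end{proof}

\subsection{Detecting a relation}
We next construct a product that does not annihilate a given relation. The product depends on the relation, but Lemma \ref{sliding} removes this dependence.

\begin{thm}\label{key}
Assume \eqref{room}. Let $\sigma$ be a relation of type $m$ and degree $d$, and suppose that $F\sigma=0$ for some $m$-product $F$. If $i$ is an index such that $m_i+m_j\le d+1$ for all $j\ne i$, then $\sigma_i=0$.
\end{thm}

\begin{proof}
Suppose that $\sigma_i\ne0$. Decreasing $m_i$ if necessary, we may assume that $m_i\ge1$ and that $\sigma_i$ does not vanish on $(\pp_i^{\mu_i})_d$. The hypotheses still hold. By Lemma \ref{sliding}, it is enough to find one $m$-product that does not annihilate $\sigma$.

Put $q=d-1-\mu_i$. Then $\mu_j\le q$ for all $j\ne i$. For $\Phi\in(\pp_i^{\mu_i})_{\mu_i}$, set
\[
\lambda(\Phi)=\sigma_i(\Phi G)/G(P_i),
\]
where $G\in R_{q+1}$ is any form with $G(P_i)\ne0$. This does not depend on $G$, because $\sigma_i$ vanishes on $(\pp_i^{\mu_i+1})_d$. The functional $\lambda$ is nonzero, so it is nonzero on some product of $\mu_i$ linear forms through $P_i$. When $\mu_i=0$, this is the empty product.

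Consider all sequences of pairs $(T_a,L_a)$, $1\le a\le\mu_i$, such that:
\begin{enumerate}
\item[$(a)$] $i\in T_a$, $|T_a|\le n$, and the linear form $L_a$ vanishes on $T_a$;
\item[$(b)$] each index $j$ lies in at most $\mu_j$ of the sets $T_a$;
\item[$(c)$] $\lambda(L_1\cdots L_{\mu_i})\ne0$.
\end{enumerate}
Such a sequence exists, with all $T_a=\{i\}$. Choose one for which $\sum_a|T_a|$ is largest, and let
\[
\rho_j=\mu_j-|\{a\mid j\in T_a\}|.
\]
Then $\rho_i=0$ and $0\le\rho_j\le q$ for all $j$.

\medskip\noindent
\emph{Claim.} We have $\sum_j\rho_j\le nq$.

\medskip\noindent
\emph{Proof of Claim.} Suppose not. Then more than $n$ of the $\rho_j$ are positive. Moreover, some $T_a$ has fewer than $n$ elements, since otherwise $\sum_j\rho_j=\sum_j\mu_j-n\mu_i<nq$. Choose distinct $j,k\notin T_a$ with $\rho_j,\rho_k>0$. The points of $T_a\cup\{j,k\}$ are linearly independent. We can therefore write $L_a=L'+L''$, where $L'$ vanishes on $T_a\cup\{j\}$ and $L''$ vanishes on $T_a\cup\{k\}$. By linearity, $(c)$ remains true when $L_a$ is replaced by one of $L'$ and $L''$. Enlarging $T_a$ accordingly contradicts maximality. \hfill$\Box$

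\medskip
By Lemma \ref{covers}, $\rho$ has a cover $(T_{\mu_i+1},\ldots,T_{d-1})$ of length $q$. None of its sets contains $i$. So for each $a>\mu_i$ there is a linear form $L_a$ that vanishes on $T_a$ but not at $P_i$. Then $F'=L_1\cdots L_{d-1}$ is an $m$-product, and for any linear form $L$ with $L(P_i)\ne0$ we have
\[
(F'\sigma)_i(L)=\lambda(L_1\cdots L_{\mu_i})\,L(P_i)\prod_{a>\mu_i}L_a(P_i)\ne0.\qedhere
\]
\end{proof}

\section{Comparison with the rational normal curve}

We return to a scheme $Z$ with $m_1\ge\cdots\ge m_s\ge1$, and we assume $s\ge n+2$. For a fixed degree $d$, put
\[
h=n(d-1)-\sum_i(m_i-1),\qquad e=\sum_im_i-nd-1=s-n-1-h.
\]
We write $\mathbf 1_B$ for the indicator vector of a set $B$ of indices.

\begin{lem}\label{count}
Suppose that $d\ge m_1$ and $h\ge1$. Let $t\ge0$ be such that $m_i+m_j\le d+1$ whenever $i>t$ and $j\ne i$. Then
\[
\dim K_d(Z)\le\dim K_d(Z_t)+e_+.
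\]
\end{lem}

\begin{proof}
Let $B$ consist of the last $\min\{h,s-n-1\}$ indices. Since $h\ge1$, fewer than $n$ of the $m_i$ are equal to $d$. So $m_i\le d-1$ for $i\in B$. By Lemma \ref{covers}, the vector $\mu+\mathbf 1_B$ has a cover of length $d-1$. Let $F$ be adapted to it. Then $F$ is an $m$-product, and $F\in\pp_i^{m_i}$ for $i\in B$.

The linear map $\sigma\mapsto F\sigma$ therefore sends $K_d(Z)$ into the space of linear relations among the $s-|B|$ points outside $B$. This space has dimension $s-|B|-n-1=e_+$. By Theorem \ref{key}, every $\sigma$ in the kernel has $\sigma_i=0$ for $i>t$. So the kernel is contained in $K_d(Z_t)$.
\end{proof}

We can now prove part $(i)$ of the theorem in the introduction.

\begin{thm}\label{main}
Suppose that $s\ge n+4$, that $d\ge m_1+m_{n+4}-1$, and that $\sum_{m_i\ge3}(m_i-1)<n(d-1)$. Then $\HF_Z(d)\ge\HF_W(d)$.
\end{thm}

\begin{proof}
Let $t=n+3$. We may assume that $W_t=Z_t$, and we let $C$ be the rational normal curve that supports $W$.

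\medskip\noindent
\emph{Case 1.} $h\ge1$ and $\sum_{i\le t}m_i\le nd+1$.

\noindent
Lemmas \ref{count} and \ref{curverelations} give
\[
\dim K_d(Z)\le\dim K_d(Z_t)+e_+\le\dim K_d(W),
\]
and we conclude by \eqref{hilbert}.

\medskip\noindent
\emph{Case 2.} $h\ge1$ and $\sum_{i\le t}m_i\ge nd+2$.

\noindent
Here $\sum_{i\le t}(m_i-1)\ge n(d-1)-1$. Since $h\ge1$, we must have $m_i=1$ for all $i>t$. Every form in $(I_{Z_t})_d$ vanishes on $C$, so $(I_W)_d=(I_{Z_t})_d\supseteq(I_Z)_d$.

\medskip\noindent
\emph{Case 3.} $h\le0$.

\noindent
By hypothesis, $Z$ has at least $1-h$ double points. Replace the last $1-h$ double points of $Z$ and of $W$ by simple points, and call the resulting schemes $Z^*$ and $W^*$. Their multiplicities satisfy
\[
\sum_i(m_i^*-1)=n(d-1)-1,\qquad\sum_im_i^*=nd+s-n-1>nd.
\]
By Lemma \ref{singular}, the forms in $(I_{W^*})_d$ are singular along $C$. Hence $(I_{W^*})_d=(I_W)_d$. One of the first two cases applies to $Z^*$, and so
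\[
\HF_Z(d)\ge\HF_{Z^*}(d)\ge\HF_{W^*}(d)=\HF_W(d).\qedhere
\]
\end{proof}

When the points after the first $n+3$ are simple or double, no condition on the degree is needed.

\begin{thm}\label{alldegrees}
If at most $n+3$ of the multiplicities exceed two, then $\HF_Z(d)\ge\HF_W(d)$ for all $d$.
\end{thm}

\begin{proof}
We use induction on $n$, starting from the trivial case $n=1$. We may assume that $s\ge n+4$ and $W_{n+3}=Z_{n+3}$. If $d<m_1$, then $(I_Z)_d=(I_W)_d=0$.

Suppose that $d=m_1$. The forms in $(I_Z)_d$ define cones with vertex $P_1$. They are identified with the forms of degree $d$ on $\PP^{n-1}$ that have multiplicity at least $m_i$ at the projection of $P_i$ from $P_1$, for all $i\ge2$. The same holds for $W$. The projected points are in linearly general position, and those coming from $W$ lie on a rational normal curve. At most $n+2$ of $m_2,\ldots,m_s$ exceed two, so the induction hypothesis applies.

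Finally, suppose that $d>m_1$. Then $d\ge m_1+m_{n+4}-1$. If
\[
\sum_{i\le n+3}(m_i-1)<n(d-1),
\]
we apply Theorem \ref{main}. Otherwise $\sum_{i\le n+3}m_i\ge nd+3$, and Lemma \ref{singular} shows that every form in $(I_{Z_{n+3}})_d$ is singular along the curve that supports $W$. In this case $(I_W)_d=(I_{Z_{n+3}})_d\supseteq(I_Z)_d$.
\end{proof}

For $d\ge m_1+m_2-1$, the comparison takes an explicit form.

\begin{cor}\label{explicit}
Suppose that $s\ge n+2$, that $d\ge m_1+m_2-1$, and that $\sum_{m_i\ge3}(m_i-1)<n(d-1)$. Then
\[
h^1(\mathcal I_Z(d))\le\Big(\sum_im_i-nd-1\Big)_++(n-1)\Big(\sum_i(m_i-1)-n(d-1)+1\Big)_+,
\]
with equality if the points lie on a rational normal curve.
\end{cor}

\begin{proof}
If $h\ge1$, apply Lemmas \ref{count} and \ref{curverelations} with $t=0$. If $h\le0$, put $r=1-h$ and form $Z^*$ as in Case 3 above. Then $\deg Z=\deg Z^*+nr$ and $\HF_Z(d)\ge\HF_{Z^*}(d)$. Since $e-r=s-n-2\ge0$, we get
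\[
h^1(\mathcal I_Z(d))\le h^1(\mathcal I_{Z^*}(d))+nr\le(e-r)+nr.
\]
On a rational normal curve, the first inequality is an equality by Lemma \ref{singular}, and the second by the case $h\ge1$.
\end{proof}

\begin{rem}
If $\sum_im_i\le nd+1$ and $s\ge n+2$, then $h\ge1$, and Corollary \ref{explicit} becomes the Segre bound of \cite{CTV}. If all $m_i=2$ and $d\ge3$, it becomes
\[
\HF_Z(d)\ge\min\{2s,nd+1\}+(n-1)\min\{s,n(d-1)-1\},
\]
which is Chandler's inequality (see \cite{Ch1} and \cite[Theorem 1]{Ch2}). We claim no novelty for these two special cases.
\end{rem}

\section{A Castelnuovo lemma for fat points}

In this section we show that the bound $h^1(\mathcal I_Z(d))\le e$ detects rational normal curves. The idea is to stop the multiplication one step earlier, so that we obtain relations on quadrics. We first need an elementary fact about projections.

\begin{lem}\label{projections}
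Let $Y\subseteq\PP^r$, with $r\ge3$, be a set of at least $r+3$ points in linearly general position, and let $A,B\in Y$ be distinct. Suppose that the projection of $Y\setminus\{A\}$ from $A$ and the projection of $Y\setminus\{B\}$ from $B$ lie on rational normal curves. Then so does $Y$.
\end{lem}

\begin{proof}
Let $C$ be the rational normal curve through $A$, $B$, and $r+1$ further points of $Y$. By the uniqueness in Theorem \ref{classical} $(i)$, the two given curves are the projections of $C$. So any $P\in Y\setminus\{A,B\}$ lies on the lines spanned by two divisors $A+A'$ and $B+B'$ of $C$. Since $P$ is not on the line $AB$, these two lines are distinct, $A'\ne B$, and $B'\ne A$. Both lines lie in the plane spanned by $A,B,P$, which meets $C$ in a scheme of length at most three. The two divisors therefore share a point. Hence $A'=B'=P$, and $P\in C$.
\end{proof}

\begin{thm}\label{castelnuovo}
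Suppose that $d>m_1$ and $d\ge m_1+m_2-1$, and that
\[
\sum_i(m_i-1)\le n(d-1)-2\quad\text{and}\quad\sum_im_i\ge nd+3.
\]
Then $h^1(\mathcal I_Z(d))=\sum_im_i-nd-1$ if and only if $P_1,\ldots,P_s$ lie on a rational normal curve.
\end{thm}

\begin{proof}
The hypotheses say that $h\ge2$, $e\ge2$, and $\mu_i\le d-2$ for all $i$. One direction is contained in Corollary \ref{explicit}. For the other, assume that $\dim K_d(Z)=e$. By Theorem \ref{key}, multiplication by any $m$-product is injective on $K_d(Z)$.

\medskip\noindent
\emph{Case 1.} $h\ge n$.

\noindent
Fix $j>n+3$. Since $s-(h-n)=2n+1+e\ge n+4$, there is a set $B$ of $h-n$ indices that avoids $1,\ldots,n+3$ and $j$. The vector $\mu+\mathbf 1_B$ has sum $n(d-2)$. Its entries are at most $d-2$. Indeed, if $i\in B$ and $\mu_i=d-2$, then $\mu_1=\cdots=\mu_n=d-2$ and the sum would exceed $n(d-2)$.

Let $F$ be adapted to a cover of $\mu+\mathbf 1_B$ of length $d-2$. For any nonzero linear form $L$, the form $FL$ is an $m$-product. So $\sigma\mapsto F\sigma$ is injective on $K_d(Z)$. Its image consists of relations on quadrics among the $2n+1+e$ simple points outside $B$. These points therefore impose at most $2n+1$ conditions on quadrics, and they lie on a rational normal curve by Theorem \ref{classical} $(ii)$. Thus $P_j$ lies on the curve through $P_1,\ldots,P_{n+3}$.

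\medskip\noindent
\emph{Case 2.} $2\le h<n$.

\noindent
Now $\sum_i\mu_i>n(d-2)$, so $\mu_1,\ldots,\mu_{n+1}$ are positive. Let $T\subseteq\{1,\ldots,n+1\}$ have $n-h$ elements. The vector $\mu-\mathbf 1_T$ has sum $n(d-2)$, so it has a cover of length $d-2$. Let $F$ be adapted to this cover, and let $L\ne0$ be a linear form that vanishes on $T$. Then $FL$ is an $m$-product.

For $\sigma\in K_d(Z)$ and $i\notin T$, write $(F\sigma)_i=\gamma_i\ev_i$. If all the $\gamma_i$ vanish, then $FL\sigma$ is a linear relation among the points of $T$. It is then zero, and so is $\sigma$. The vectors $(\gamma_i)_{i\notin T}$ therefore form a space of dimension $e$. They satisfy $\sum_{i\notin T}\gamma_iQ(P_i)=0$ for every quadric $Q$ that is singular along the span of $T$.

Project from this span. We obtain $s-(n-h)=2h+1+e$ points of $\PP^h$, in linearly general position, which impose at most $2h+1$ conditions on quadrics. By Theorem \ref{classical} $(ii)$, they lie on a rational normal curve. Lemma \ref{projections} and descending induction on $|T|$ give the same conclusion for the projection from any smaller subset of $\{1,\ldots,n+1\}$. The empty subset gives the result.
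\end{proof}

\begin{exmp}
Let $Z$ consist of eleven triple points of $\PP^4$ in linearly general position, so that $\deg Z=165$. The Segre bound applies from degree eight on. In degree seven we have $h=2$ and $e=4$. By Corollary \ref{explicit} and Theorem \ref{castelnuovo}, $\HF_Z(7)\ge161$, with equality if and only if the points lie on a rational normal quartic. Now add any positive number of double points, keeping the support in linearly general position. The Hilbert function in degree seven is then at least $164$, and this value is again attained on a rational normal quartic.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{BDP} M.~C. Brambilla, O. Dumitrescu, and E. Postinghel, \emph{On a notion of speciality of linear systems in $\PP^n$}, Trans. Amer. Math. Soc. \textbf{367} (2015), 5447--5473.

\bibitem{C} M.~V. Catalisano, \emph{Linear systems of plane curves through fixed ``fat'' points of $\PP^2$}, J. Algebra \textbf{142} (1991), 81--100.

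\bibitem{CEG} M.~V. Catalisano, P. Ellia, and A. Gimigliano, \emph{Fat points on rational normal curves}, J. Algebra \textbf{216} (1999), 600--619.

\bibitem{CG} M.~V. Catalisano and A. Gimigliano, \emph{On the Hilbert function of fat points on a rational normal cubic}, J. Algebra \textbf{183} (1996), 245--265; arXiv:alg-geom/9412016.

\bibitem{CTV} M.~V. Catalisano, N.~V. Trung, and G. Valla, \emph{A sharp bound for the regularity index of fat points in general position}, Proc. Amer. Math. Soc. \textbf{118} (1993), 717--724.

\bibitem{Ch1} K.~A. Chandler, \emph{Hilbert functions of dots in linear general position}, in: Zero-dimensional schemes (Ravello, 1992), de Gruyter, Berlin, 1994.

\bibitem{Ch2} K.~A. Chandler, \emph{Geometry of dots and ropes}, Trans. Amer. Math. Soc. \textbf{347} (1995), 767--784.

\bibitem{Ch3} K.~A. Chandler, \emph{Higher infinitesimal neighbourhoods}, J. Algebra \textbf{205} (1998), 460--479.

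\bibitem{Ch4} K.~A. Chandler, \emph{The geometric interpretation of Fr\"oberg--Iarrobino conjectures on infinitesimal neighbourhoods of points in projective space}, J. Algebra \textbf{286} (2005); arXiv:math/0309333.

\bibitem{GH} P. Griffiths and J. Harris, \emph{Principles of algebraic geometry}, Wiley, New York, 1978.

\bibitem{LPS} A. Laface, E. Postinghel, and L.~J. Santana S\'anchez, \emph{On linear systems with multiple points on a rational normal curve}, J. Algebra \textbf{637} (2024); arXiv:2205.04184.

\bibitem{NT} U. Nagel and B. Trok, \emph{Segre's regularity bound for fat point schemes}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{20} (2020), 217--237.

\bibitem{Ry} H.~J. Ryser, \emph{Combinatorial properties of matrices of zeros and ones}, Canad. J. Math. \textbf{9} (1957), 371--377.

\end{thebibliography}

\end{document}
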